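# A Quadratic Law for Quantifying Entanglement with a Single Semiquantum Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiquantum games allow entanglement to be quantified without trust in the measurement devices. One fixed game is known to suffice for negative-partial-transpose entanglement, whereas the known pay-off measure for general entanglement is a maximum over a continuum of games. We determine how well a finite game can do. First, for any pair of local dimensions we construct one game with binary answers whose pay-off lies between $cE^2$ and $E$, where $E$ is the trace distance to the separable cone. Second, we prove that the exponent 2 is optimal when both dimensions are at least four. On an explicit family of bound entangled states, the advantage in every finite semiquantum game is at most quadratic in $E$. Hence no finite list of games reproduces the general pay-off measure, even up to a constant factor. The construction extends to any partition of a multipartite system.

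***Introduction.—*** An entanglement witness gives a lower bound on the entanglement of a state, provided that the detectors measure what they are supposed to measure. Buscemi's semiquantum nonlocal games (SQNLGs) [1] remove this proviso. A referee sends quantum questions to two players, collects classical answers, and pays a reward. Every witness yields such a game [2], and the resulting measurement-device-independent (MDI) test remains sound when the players communicate classically [3].

Shahandeh, Hall and Ralph [4] turned the pay-off into an entanglement measure. Their general measure $\wp^\bullet$ is maximized over the games of all extremal witnesses, so the referee must adapt the game to the state. They removed this maximization for negative-partial-transpose (NPT) entanglement, but the resulting game is blind to states with positive partial transpose (PPT). Later work obtained MDI bounds on standard measures [5–7] and on the Schmidt number [8]. There too, the reward is tailored to the state or to the observed data.

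Known results suggest that some such tailoring is unavoidable. Finitely many positive maps on $3\times3$ matrices, combined with local filters, cannot detect all two-qutrit entanglement [9]. Beyond $2\times3$, the separable set has no semidefinite representation [10]. Neither theorem, however, covers games whose questions have a larger dimension than the shared state. A single witness on a larger space can encode separability [11], but that witness depends on the state.

In this Letter we find the best scaling available to a fixed game. One game measures all entanglement in a given dimension with at most a quadratic loss. From dimension $4\times4$ on, no finite game has a smaller loss, whatever its questions, answers and rewards. Proofs are given in the Supplemental Material.

***From games to witnesses.—*** Alice and Bob share a state $\rho$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with $d_A,d_B\ge2$. A Hermitian operator is *block positive* if it has nonnegative expectation in every product vector. (This sign convention is opposite to that of Ref. [4].) Let $\mathcal W$ be the set of block-positive operators of operator norm at most one, and put

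$$E(\rho)=\max_{W\in\mathcal W}\,(-\operatorname{Tr}W\rho)\in[0,1].\tag{1}$$

By duality, $E(\rho)$ is the trace-norm distance from $\rho$ to the cone of separable operators. The distance to the normalized separable states lies between $E$ and $2E$. Also $E(\rho^{\mathsf T})=E(\rho)$.

In a *finite* SQNLG, the referee sends one of finitely many product states $\tau_i\otimes\omega_i$ on $\mathbb C^{n_A}\otimes\mathbb C^{n_B}$, with probability $p_i$. The answers $a,b$ come from finite sets and earn the reward $\wp(a,b|i)$. The game is described by the operators

$$G_{ab}=\sum_ip_i\,\wp(a,b|i)\,\tau_i\otimes\omega_i .$$

Every finite family of Hermitian operators arises in this way, since product states span the Hermitian operators. A measurement $\{Z_{ab}\}$ on the questions and the shared state earns the average reward

$$\sum_{a,b}\operatorname{Tr}Z_{ab}(G_{ab}\otimes\rho).\tag{2}$$

Without communication we may take $Z_{ab}=P_a\otimes Q_b$, because shared randomness does not raise the maximum of (2). This maximum has the same value $\wp_0$ for all separable states [1]. We call its excess over $\wp_0$ the *advantage* and denote it by $\Delta(\rho;G)$.

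A block-positive $\Omega$ on the question spaces defines a *witnessing game*. Its answers are bits, $G_{11}=-\Omega$, and the other $G_{ab}$ vanish. Here $\wp_0=0$, and we write $\Delta(\rho;\Omega)$ for the advantage. Following Ref. [4], $\wp^\circ(\rho;\Omega)$ is the supremum of (2) over local operations and classical communication (LOCC), with any finite number of rounds. The measure $\wp^\bullet$ is the maximum of $\wp^\circ$ over extremal witnesses on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ of trace $D=\min\{d_A,d_B\}$.

For linear maps $A:\mathbb C^{d_A}\to\mathbb C^{n_A}$ and $B:\mathbb C^{d_B}\to\mathbb C^{n_B}$, we call $\Omega_{A,B}=(A\otimes B)^\dagger\Omega(A\otimes B)$ a *compression* of $\Omega$. The following facts are routine in the framework of Refs. [2–4].

*Observation 1.* In every witnessing game:

(a) $\Delta(\rho;\Omega)\ge-\operatorname{Tr}(\Omega_{A,B}\,\rho^{\mathsf T})/(\|A\|_2^2\|B\|_2^2)$ for all nonzero $A,B$.

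(b) $\Delta\le\wp^\circ\le n_An_Bd_Ad_B\,\Delta$.

(c) $\wp^\circ\le\|\Omega\|_1E$ for shared states of any dimension.

(d) $\wp^\circ$ is convex, continuous, and nonincreasing on average under LOCC.

***One game for all entanglement.—*** Our first result replaces the continuum of games in $\wp^\bullet$ by a single one.

*Theorem 1.* For all $d_A,d_B$ there are a finite-dimensional witness $\Omega$ and a constant $c>0$ such that every state on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ satisfies

$$c\,E(\rho)^2\le\Delta(\rho;\Omega)\le\wp^\circ(\rho;\Omega)\le E(\rho).\tag{3}$$

The last inequality holds for shared states of any dimension.

Thus $\wp^\circ(\,\cdot\,;\Omega)$ is a faithful, convex and continuous entanglement monotone in the given dimension, including on PPT states. The referee needs no information about $\rho$, and the lower bound is attained without communication. We do not claim the invariance under invertible local filters stated in Ref. [4]. No continuous faithful measure has it, because such filters can bring any state arbitrarily close to a product state.

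The construction lets the players choose the witness. Each question contains an extra register, and the players' measurements write a description of some $W\in\mathcal W$ into these registers. Penalty terms in $\Omega$ check that the two descriptions agree and are valid. Up to normalization, the compressions of $\Omega$ then include

$$2tW+t^2\mathbb 1,\qquad W\in\mathcal W,\quad 0\le t\le1.\tag{4}$$

The term $t^2\mathbb 1$ is the margin that makes cheating unprofitable. The best choice, $t=E(\rho)$, gives a reward of order $E(\rho)^2$.

***Optimality of the quadratic law.—*** No such loss occurs for NPT entanglement. Let $\Omega$ be the swap operator on $\mathbb C^D\otimes\mathbb C^D$, and let $-\lambda<0$ be the least eigenvalue of the partial transpose of $\rho$. Observation 1(a) and a Schmidt decomposition of the eigenvector give $\Delta\ge\lambda/D$. If $d_Ad_B\le6$, then $\rho+\lambda\mathbb 1$ is separable [12], so this game is linear in $E$.

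In higher dimensions the loss is unavoidable. Take indices $j,k\in\{1,2,3,4\}$ modulo 4, and write $j\sim k$ if $j-k=\pm1$. For $j\sim k$ let $s_{jk}=1$, except that $s_{14}=s_{41}=-1$. Define

$$T_0=\sum_j|jj\rangle\langle jj|,\qquad T_2=\sum_j|j,j{+}2\rangle\langle j,j{+}2|,$$

$$T_1=\sum_{j\sim k}\big(|jk\rangle\langle jk|+s_{jk}|jj\rangle\langle kk|\big),$$

where the last sum runs over ordered pairs. Set

$$S_r=(r^2+2)T_0+2rT_1+2T_2,\qquad \rho_{r,\varepsilon}=\frac{S_r-\varepsilon T_0}{4(r+2)^2-4\varepsilon}.\tag{5}$$

For $\sqrt2<r<2$ and $0<\varepsilon\le(r-\sqrt2)^2$, the operator $\rho_{r,\varepsilon}$ is a PPT state. It is detected by the witness

$$F_r=T_0+\Big(\frac{r^2}2-1\Big)T_2-\frac r2\sum_{j\sim k}s_{jk}|jj\rangle\langle kk|.\tag{6}$$

These witnesses are modelled on Hildebrand's extreme copositive $5\times5$ matrices [13] and on the lifting of copositive matrices to witnesses with diagonal unitary symmetry [14]. The negative sign on one edge allows us to work in dimension four.

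*Theorem 2.* We have $E(\rho_{r,\varepsilon})\ge\varepsilon/48$. Nevertheless, for every finite SQNLG $G$ and all but finitely many $r\in(\sqrt2,2)$,

$$\Delta(\rho_{r,\varepsilon};G)=O(\varepsilon^2)\qquad(\varepsilon\to0).\tag{7}$$

If every $-G_{ab}$ is block positive, the same holds for the pay-off under LOCC.

The first statement covers all finite games in Buscemi's setting. The second covers the witnessing games of Ref. [4] and their versions with many answers.

The reason is a rigidity of optimal play. To win an amount linear in $\varepsilon$, the players must follow the witness $F_r$ as $r$ varies. On the product vectors where $F_r$ vanishes, their strategy is then almost optimal among classical strategies, and hence almost stationary. This stationarity prevents the effective witness from moving with $r$, unless the witness is itself of order $\varepsilon$. Using the zeros of a positive map to constrain its extensions goes back to Woronowicz [15]; see also Ref. [16]. We need a quantitative version for families of strategies in arbitrary games.

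*Corollary 1.* Let $d_A,d_B\ge4$ and $\alpha>0$. A finite list of finite SQNLGs with $\max_G\Delta(\rho;G)\ge cE(\rho)^\alpha$, for some $c>0$ and all $\rho$, exists if and only if $\alpha\ge2$. Moreover, for no finite list of witnessing games is the largest LOCC pay-off bounded below by a positive multiple of $\wp^\bullet$.

*Corollary 2.* Let $\Omega$ be block positive, in any finite dimension. Then $F_r$ is a finite sum of compressions of $\Omega$ for only finitely many $r\in(\sqrt2,2)$.

Corollary 2 complements Ref. [9], where the generating maps have the same dimension as the maps to be generated. In dimension four, exact generation fails even when the generator is arbitrarily large.

***Multipartite extension.—*** Let $\mathbf P$ be a partition of the players into at least two groups, with joint operations allowed inside each group. Define $E_{\mathbf P}$ by Eq. (1), with block positivity referring to vectors that are products across $\mathbf P$.

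*Theorem 3.* For fixed local dimensions and fixed $\mathbf P$, there is one finite witnessing game satisfying (3) with $E_{\mathbf P}$ in place of $E$. Only two of the groups need questions of larger dimension than their shares of the state.

***Conclusions.—*** A single semiquantum game quantifies all entanglement of a given dimension in an MDI way, with a pay-off at least quadratic in the distance from separability. From dimension $4\times4$ on, this exponent is optimal among all finite games. The maximization over games in $\wp^\bullet$ is therefore unnecessary for faithfulness, but necessary for linear sensitivity.

Some questions remain open. Our construction uses resolution of singularities, and we give no useful bound on the question dimension or on $c$. For $D\le3$ and $d_Ad_B>6$ we know only that the optimal exponent lies between 1 and 2. Finally, Theorem 2 does not treat LOCC play in games where some $-G_{ab}$ is not block positive.

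---

## Supplemental Material

Inner products are antilinear in the first argument. The symbol $C$ denotes a constant that may change from line to line.

### A. Proof of Observation 1

(a) Scale $A$ and $B$ to unit Hilbert–Schmidt norm. Let $P_1$ and $Q_1$ project onto the unit vectors $\sum_iA|i\rangle\otimes|i\rangle$ and $\sum_jB|j\rangle\otimes|j\rangle$. Then

$$\operatorname{Tr}(P_1\otimes Q_1)(\Omega\otimes\rho)=\operatorname{Tr}\Omega_{A,B}\,\rho^{\mathsf T}.$$

(b) The first inequality is immediate. An LOCC effect $Z$ is separable, so it is a nonnegative combination of products of rank-one projectors. The coefficients sum to $\operatorname{Tr}Z\le n_An_Bd_Ad_B$, and each product earns at most $\Delta$.

(c) Write $\operatorname{Tr}Z(\Omega\otimes\rho)=\operatorname{Tr}W_Z\rho$. Contracting a separable $Z$ with a product vector leaves a separable operator on the question spaces, so $W_Z$ is block positive. Since $0\le Z\le\mathbb 1$, we have $\|W_Z\|\le\|\Omega\|_1$. Now apply Eq. (1).

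(d) The pay-off is a supremum of uniformly bounded linear functions of $\rho$, so it is convex and Lipschitz. Suppose that an LOCC protocol produces $\rho_k$ with probability $q_k$. The players may run it first and then play near-optimally for $\rho_k$. Hence $\wp^\circ(\rho;\Omega)\ge\sum_kq_k\,\wp^\circ(\rho_k;\Omega)$. ∎

### B. A stable parametrization of all witnesses

*Lemma 1.* There are a compact set $V$ in a sphere $\{v\in\mathbb R^m:|v|=R\}$, Hermitian operators $H_1,\dots,H_m$, and finitely many functions

$$g_j(w)=\sum_{k,l=0}^mQ^j_{kl}\,w_k\bar w_l\qquad(w\in\mathbb C^m,\ w_0:=1)$$

with the following properties.

(i) The map $W(v)=\sum_kv_kH_k$ sends $V$ onto $\mathcal W$.

(ii) The vector $g=(g_j)_j$ vanishes on $V$.

(iii) $(1+|w|)\operatorname{dist}(w,V)\le C|g(w)|$ for all $w\in\mathbb C^m$.

*Proof. Step 1: a nonsingular cover.* The set $\mathcal W$ is compact, and it is semialgebraic by the Tarski–Seidenberg theorem. By the finiteness theorem [17, Sec. 2.7], it is a finite union of compact sets of the form $\{z:p_i(z)\ge0\text{ for all }i\}$, with finitely many polynomials $p_i$. Each of these is the projection of the compact algebraic set $\{(z,t):p_i(z)=t_i^2\text{ for all }i\}$.

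We use Hironaka's theorem [18] in the form stated in Ref. [19, Sec. 2.2]. For every real algebraic set $X$, there are a nonsingular real algebraic set $X'$ and a proper regular map $X'\to X$ that is bijective over $X\setminus\operatorname{Sing}X$.

If $X$ is compact, so is $X'$. After replacing $X'$ by the graph of the map, we may assume that the map is a coordinate projection. Repeat the procedure with the lower-dimensional algebraic set $\operatorname{Sing}X$ until nothing remains. Then take the disjoint union of all the resulting sets, using one more coordinate to separate them. We obtain a compact real algebraic set $Z$, nonsingular at every point, and a linear map sending $Z$ onto $\mathcal W$. The components of $Z$ may have different dimensions.

Let $q$ be a vector of polynomials generating the ideal of $Z$. Near each of its points, $Z$ is cut out by components of $q$ with independent gradients [17, Sec. 3.3]. The inverse function theorem and compactness therefore give

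$$\operatorname{dist}(z,Z)\le C|q(z)|\tag{8}$$

on every bounded set, with $C$ depending on that set. We call such an inequality an error bound.

*Step 2: quadratic equations.* Let $e$ be the largest degree in $q$, and let $\nu(z)=(z^\alpha)_{1\le|\alpha|\le e}$. In coordinates $u_\alpha$, the set $\nu(Z)$ is defined by the equations $u_\alpha u_\beta=u_{\alpha+\beta}$ for $|\alpha|+|\beta|\le e$, together with $q$ rewritten as affine functions of $u$.

Suppose that $u$ is bounded and that these equations have residual at most $\delta$. Let $z$ consist of the degree-one coordinates of $u$. Induction on the degree gives $|u-\nu(z)|\le C\delta$, and hence $|q(z)|\le C\delta$. Eq. (8) now gives an error bound for $\nu(Z)$.

*Step 3: a sphere.* Choose $R$ with $R^2\ge1+\max_Z|\nu|^2$, and put

$$V=\{(u,t):u\in\nu(Z),\ |u|^2+t^2=R^2\}.$$

The error bound persists. Indeed, given $(u,t)$, take $u'\in\nu(Z)$ nearest to $u$, and choose $(u',t')\in V$ with $tt'\ge0$. Then $|t'|\ge1$, so $|t-t'|\le|t^2-t'^2|$. On bounded sets, this is at most a constant times the residual. Property (i) holds because $z$ is a linear function of $(u,t)$.

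*Step 4: complex variables.* In the equations of $V$, replace $v_kv_l$ by $w_k\bar w_l$ and $v_k$ by $w_k$. Add the equations $w_k-\bar w_k=0$. These are the functions $g_j$, and they satisfy (ii).

For $|w|\le2R$, both $|\operatorname{Im}w|$ and the residual of the real equations at $\operatorname{Re}w$ are at most $C|g(w)|$. This gives (iii) in that range. For $|w|\ge2R$,

$$(1+|w|)\operatorname{dist}(w,V)\le\tfrac94|w|^2\le3(|w|^2-R^2)\le3|g(w)|.\qquad∎$$

### C. Proof of Theorem 1

Take the question spaces $\mathbb C^{m+2}\otimes\mathbb C^{d_A}$ and $\mathbb C^{m+2}\otimes\mathbb C^{d_B}$. Write their vectors in blocks as $X=(x_0,\dots,x_m,\xi)$ and $Y=(y_0,\dots,y_m,\eta)$. Define the penalty

$$\Pi=\sum_{k=1}^m\|x_k\otimes y_0-x_0\otimes y_k\|^2+\sum_j\Big\|\sum_{k,l=0}^mQ^j_{kl}\,x_k\otimes\bar y_l\Big\|^2 .$$

For a constant $\kappa$ to be fixed below, set

$$\begin{aligned}\langle X\otimes Y|\Omega|X\otimes Y\rangle={}&2\operatorname{Re}\sum_{k=1}^m\langle\xi\otimes y_0|H_k|x_k\otimes\eta\rangle\\&+\|\xi\otimes y_0-x_0\otimes\eta\|^2+\|\xi\|^2\|\eta\|^2+\kappa^2\,\Pi.\end{aligned}\tag{9}$$

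The right side is real, and it is a Hermitian form in $X$ and in $Y$ separately. It therefore defines a unique Hermitian operator $\Omega$.

*Block positivity.* If $y_0=0$, the first term vanishes and the others are nonnegative. Otherwise, rescale $Y$ so that $\|y_0\|=1$. Put

$$\delta=\sqrt\Pi,\qquad w_k=\langle y_0,y_k\rangle,\qquad z_k=x_k-w_kx_0 .$$

Then $w_0=1$ and $z_0=0$. In the two sums defining $\Pi$, contract the second tensor factor with $y_0$ and with $\bar y_0$, respectively. This gives

$$\sum_k\|z_k\|^2\le\delta^2,\qquad\Big\|g_j(w)\,x_0+\sum_{k,l}Q^j_{kl}\,\bar w_l\,z_k\Big\|\le\delta .$$

Hence $|g(w)|\,\|x_0\|\le C(1+|w|)\delta$. By Lemma 1(iii), a point $v\in V$ nearest to $w$ satisfies $|w-v|\,\|x_0\|\le C\delta$. Therefore

$$\sum_{k=1}^m\|x_k-v_kx_0\|\le C\delta,$$

with $C$ independent of $X$, $Y$ and $\kappa$.

Let $p=\xi\otimes y_0$ and $q=x_0\otimes\eta$. It follows that the first term of (9) is at least

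$$2\operatorname{Re}\langle p|W(v)|q\rangle-2C_1\delta\,\|\xi\|\|\eta\|$$

for a constant $C_1$ independent of $X$, $Y$ and $\kappa$. Both $p$ and $q$ are product vectors, and $W=W(v)$ belongs to $\mathcal W$. Thus

$$2\operatorname{Re}\langle p|W|q\rangle=\langle p|W|p\rangle+\langle q|W|q\rangle-\langle p-q|W|p-q\rangle\ge-\|p-q\|^2 .$$

The second term of (9) compensates for this. With $\kappa=C_1$ we obtain

$$\langle X\otimes Y|\Omega|X\otimes Y\rangle\ge\big(\|\xi\|\|\eta\|-\kappa\delta\big)^2\ge0 .$$

*The pay-off.* For $v\in V$ and $0\le t\le1$, let

$$Ax=(x,v_1x,\dots,v_mx,\sqrt t\,x),\qquad By=(y,v_1y,\dots,v_my,\sqrt t\,y).$$

On these vectors, $\Pi$ and the second term of (9) vanish. Hence $\Omega_{A,B}=2tW(v)+t^2\mathbb 1$, which is Eq. (4).

By Lemma 1(i), we can choose $v$ with $\operatorname{Tr}W(v)\rho^{\mathsf T}=-E(\rho)$. Take $t=E(\rho)$. We have $\|A\|_2^2\le d_A(R^2+2)$, and similarly for $B$. Observation 1(a) gives

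$$\Delta(\rho;\Omega)\ge\frac{E(\rho)^2}{d_Ad_B(R^2+2)^2}.$$

Finally, divide $\Omega$ by $\|\Omega\|_1$ and apply Observation 1(b,c). ∎

### D. The states $\rho_{r,\varepsilon}$

*Positivity.* Let $s$ be the $4\times4$ matrix with entries $s_{jk}$ for $j\sim k$ and zeros elsewhere. The product of the four edge signs is $-1$, so $s^2=2\mathbb 1$. On the span of the vectors $|jj\rangle$, the operator $S_r-\varepsilon T_0$ equals $(r^2+2-\varepsilon)\mathbb 1+2rs$. Its least eigenvalue there is $(r-\sqrt2)^2-\varepsilon\ge0$. On the orthogonal complement it is diagonal and positive.

Its partial transpose consists of positive diagonal entries and of blocks $2r\left(\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right)$. Its trace is $4(r+2)^2-4\varepsilon\in[1,64]$. Thus $\rho_{r,\varepsilon}$ is a PPT state.

*Separability of $S_r$.* Fix $j$ and $r\ge0$. For independent uniform phases $\varphi_k$, consider

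$$x=\sqrt r\,e^{i\varphi_j}|j\rangle+\sum_{k\sim j}e^{i\varphi_k}|k\rangle,\qquad y=\bar x_j|j\rangle+\sum_{k\sim j}s_{jk}\bar x_k|k\rangle.\tag{10}$$

From now on, $x_k$ and $y_k$ denote coordinates. Write $\mathbb E_j$ for the phase average in the family centred at $j$.

Averaging $|x\otimes y\rangle\langle x\otimes y|$ leaves only the entries $|kl\rangle\langle kl|$ and $|kk\rangle\langle ll|$. The entries $|j{-}1,j{-}1\rangle\langle j{+}1,j{+}1|$ from the families $j$ and $j+2$ have opposite signs and cancel. Collecting the other entries gives

$$S_r=\sum_j\mathbb E_j\,|x\otimes y\rangle\langle x\otimes y|.\tag{11}$$

In particular, $S_r$ is separable for every $r\ge0$. The same averaging gives, with $e_j=|j\rangle$,

$$\mathbb E_j\,\bar x_j\,|x\otimes y\rangle\langle e_j\otimes y|=r^2|jj\rangle\langle jj|+r\sum_{k\sim j}\big(|jk\rangle\langle jk|+s_{jk}|kk\rangle\langle jj|\big).$$

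Summing over $j$ yields

$$r(rT_0+T_1)=\sum_j\mathbb E_j\,\bar x_j\,|x\otimes y\rangle\langle e_j\otimes y|.\tag{12}$$

*Block positivity of $F_r$.* Let $\gamma=r^2/2-1\in(0,1)$. For arbitrary $x,y\in\mathbb C^4$, put

$$u_k=x_ky_k,\quad p=|u_1+u_3|,\quad q=|u_3-u_1|,\quad\alpha=|u_2|,\quad\beta=|u_4| .$$

We use the three relations

$$|x_ky_{k+2}|^2+|x_{k+2}y_k|^2\ge2|u_ku_{k+2}|,$$

$$|u_1|^2+|u_3|^2=\tfrac12(p^2+q^2),\qquad4|u_1u_3|\ge|p^2-q^2|.$$

They imply

$$\langle x\otimes y|F_r|x\otimes y\rangle\ge\tfrac12(p^2+q^2)+\tfrac\gamma2|p^2-q^2|+\alpha^2+\beta^2+2\gamma\alpha\beta-r(\alpha p+\beta q).$$

The right side is symmetric under $(p,\alpha)\leftrightarrow(q,\beta)$, so we may assume $p\ge q$. Since $r^2=2(1+\gamma)$, it then equals

$$\big(\tfrac r2p-\alpha-\gamma\beta\big)^2+\tfrac{1-\gamma}2(r\beta-q)^2+r\gamma\beta(p-q)\ge0 .$$

*Distance from separability.* The traces of $F_r$ against $T_0$, $T_1$ and $T_2$ are $4$, $-4r$ and $4\gamma$. Hence $\operatorname{Tr}F_rS_r=0$. Also $\|F_r\|\le1+\sqrt2<3$. Eq. (1) now gives

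$$E(\rho_{r,\varepsilon})\ge\frac{4\varepsilon}{3\cdot64}=\frac{\varepsilon}{48}.$$

### E. Rigidity of nearly optimal strategies

Fix a finite game $G$. In this section and the next, constants may depend on $G$.

Write Alice's effects as $P_a=K_a^\dagger K_a$, with square matrices $K_a$, and stack the $K_a$ into an isometry $K$ on $\mathbb C^{n_A}\otimes\mathbb C^4$. For $x\in\mathbb C^4$, define $K(x)\psi=K(\psi\otimes x)$, and define $K_a(x)$ likewise. Then

$$K(x')^\dagger K(x)=\langle x',x\rangle\mathbb 1.\tag{13}$$

Describe Bob's measurement in the same way by an isometry $K'$. The strategies $(K,K')$ form a compact real algebraic set.

Put $L_{ab}=\wp_0\mathbb 1/(n_An_B)-G_{ab}$. By the definition of $\wp_0$,

$$\sum_{a,b}\operatorname{Tr}(\pi_a\otimes\pi'_b)L_{ab}\ge0\tag{14}$$

for all measurements $\{\pi_a\}$ and $\{\pi'_b\}$ on the question spaces. Each strategy has an *effective witness* $W$, defined by

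$$\operatorname{Tr}W\rho=\sum_{a,b}\operatorname{Tr}(P_a\otimes Q_b)(L_{ab}\otimes\rho).$$

This quantity is $\wp_0$ minus the average reward. Thus $W$ is block positive and uniformly bounded, and $\Delta(\rho;G)$ is the maximum of $-\operatorname{Tr}W\rho$ over all strategies.

*Lemma 2.* At every point of a $C^1$ curve of strategies, and for every $r\in[1,2]$,

$$\big|\operatorname{Tr}\dot W(rT_0+T_1)\big|\le C\big(\|\dot K\|+\|\dot K'\|\big)\sqrt{\operatorname{Tr}WS_r}.\tag{15}$$

*Proof.* The derivative $\dot W$ is a sum of one term from each player. Since $T_0$, $T_1$ and $S_r$ are invariant under exchange of the parties, it suffices to treat Alice's term. We therefore hold $K'$ fixed. Put $\zeta=\operatorname{Tr}WS_r$.

*Step 1: stationarity.* Let

$$R_a(y)=\sum_b\operatorname{Tr}_2\big[(\mathbb 1\otimes K'_b(y)^\dagger K'_b(y))L_{ab}\big],$$

where the trace is over Bob's question. This matrix is Hermitian and linear in $|y\rangle\langle y|$. Let $M=M(x,y)$ be the stack of the matrices $K_a(x)R_a(y)$. Then

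$$f:=\langle x\otimes y|W|x\otimes y\rangle=\operatorname{Tr}K(x)^\dagger M .$$

Take $x,y$ as in Eq. (10), so that $\|x\|^2=\|y\|^2=r+2\in[3,4]$. Let $\Sigma$ be anti-Hermitian with $\|\Sigma\|\le1$. Replace $K(x)$ by $e^{\theta\Sigma}K(x)$ in the formula for $f$, including inside $M$, and call the result $h(\theta)$.

The matrix $e^{\theta\Sigma}K(x)/\|x\|$ is an isometry, so it defines a measurement on Alice's question. By (14), $h\ge0$ on the whole real line. Since $|h''|\le C$, it follows that $|h'(0)|^2\le2Ch(0)=2Cf$. Now

$$h'(0)=2\operatorname{Re}\operatorname{Tr}\Sigma^\dagger MK(x)^\dagger ,$$

and $\Sigma$ is arbitrary. Hence

$$MK(x)^\dagger-K(x)M^\dagger=O(\sqrt f).$$

Multiplying on the right by $K(x)$ gives $M=K(x)M^\dagger K(x)/\|x\|^2+O(\sqrt f)$. Multiplying also on the left by $K(x)^\dagger$ shows that $M^\dagger K(x)$ is Hermitian up to $O(\sqrt f)$. Let $\Lambda=\Lambda(x,y)$ be the Hermitian part of $M^\dagger K(x)/\|x\|^2$. We have shown that

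$$M=K(x)\Lambda+O(\sqrt f).\tag{16}$$

By Eq. (11) and the Cauchy–Schwarz inequality, $\mathbb E_j\sqrt f\le\sqrt\zeta$ for every $j$.

*Step 2: pairing the terms.* We have $\dot W=\Phi+\Phi^\dagger$, where the operator $\Phi$ is defined by

$$\langle x'\otimes y|\Phi|x\otimes y\rangle=\operatorname{Tr}\dot K(x')^\dagger M(x,y).$$

Put $\Theta_{jk}=\dot K(e_j)^\dagger K(e_k)$. Differentiating (13) gives $\Theta_{jk}^\dagger=-\Theta_{kj}$. The operator $rT_0+T_1$ is Hermitian, so Eqs. (12) and (16) yield

$$r\operatorname{Tr}\dot W(rT_0+T_1)=2\operatorname{Re}\sum_{j,k}\operatorname{Tr}\big[\Theta_{jk}\,\mathbb E_j(\bar x_jx_k\Lambda)\big]+O(\|\dot K\|\sqrt\zeta).$$

The terms with $k=j+2$ vanish, because $x_{j+2}=0$ in family $j$. The terms with $k=j$ are purely imaginary, because $\Theta_{jj}$ is anti-Hermitian. For $j\sim k$, the terms $(j,k)$ and $(k,j)$ together contribute

$$2\operatorname{Re}\operatorname{Tr}\Theta_{jk}\big[\mathbb E_j(\bar x_jx_k\Lambda)-\mathbb E_k(\bar x_jx_k\Lambda)\big].\tag{17}$$

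*Step 3: the two averages agree.* Fix $j\sim k$. By (13) and (16),

$$x_j\Lambda=K(e_j)^\dagger M+O(\sqrt f)=\sum_{l,p,q}x_l\,y_p\,\bar y_q\,N_{lpq}+O(\sqrt f),$$

where the matrices $N_{lpq}$ do not depend on $x$ or $y$. In both families $j$ and $k$ we have $|x_j|\ge1$. We may therefore multiply by $\bar x_jx_k/x_j$ and average.

The term $(l,p,q)$ then carries the phase $-2\varphi_j+\varphi_k+\varphi_l-\varphi_p+\varphi_q$. It survives only if $l=q=j$ and $p=k$. In either family, the surviving coefficient is

$$\bar x_jx_k\,y_k\bar y_j=s_{jk}|x_j|^2|x_k|^2=s_{jk}\,r .$$

Both averages in (17) thus equal $s_{jk}\,r\,N_{jkj}+O(\sqrt\zeta)$. Since $\|\Theta_{jk}\|\le\|\dot K\|$, this proves (15). ∎

### F. Proof of Theorem 2 and its corollaries

The bound on $E$ was proved in Section D. For (7) we use three standard facts of semialgebraic geometry [20, Chs. 3, 6, 7].

1. A semialgebraic family of nonempty sets has a semialgebraic selection.
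2. For a semialgebraic function of $(r,\varepsilon)$, each slice at fixed $\varepsilon$ is piecewise $C^1$ and monotone in $r$. The number of pieces is bounded independently of $\varepsilon$.
3. A semialgebraic function of $\varepsilon>0$ has a limit, possibly infinite, as $\varepsilon\to0$.

The function $\Delta(r,\varepsilon)=\Delta(\rho_{r,\varepsilon};G)$ is semialgebraic. By fact 1, we can select an optimal strategy $(K,K')$ that depends semialgebraically on $(r,\varepsilon)$. Let $W$ be its effective witness, and put $n_i=\operatorname{Tr}WT_i$ and $\zeta=\operatorname{Tr}WS_r$. Optimality and the separability of $S_r$ give

$$0\le\zeta=\varepsilon n_0-\big[4(r+2)^2-4\varepsilon\big]\Delta(r,\varepsilon).$$

Consequently,

$$\zeta\le\varepsilon n_0,\qquad\Delta(r,\varepsilon)/\varepsilon\le n_0\le C.\tag{18}$$

Fix a compact interval $I\subset(\sqrt2,2)$ and a number $\Gamma\ge1$. For $\varepsilon$ small enough that the states are defined throughout $I$, let

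$$\mathcal B_\varepsilon=\{r\in I:\Delta(r,\varepsilon)\ge\Gamma\varepsilon^2\}.$$

We will bound the length of this set. On it we have $n_0\ge\Gamma\varepsilon>0$, so we may define $\mu=-n_1/n_0$.

*The effective witness follows $r$.* The polynomial

$$\chi(t)=\operatorname{Tr}WS_t=n_0t^2+2n_1t+2(n_0+n_2)=n_0(t-\mu)^2+\chi(\mu)$$

is nonnegative for $t\ge0$, and $\chi(r)=\zeta\le\varepsilon n_0$. If $\mu<0$, then $\chi(r)\ge\chi(0)+n_0r^2>\varepsilon n_0$, which is impossible. Hence $\mu\ge0$ and $\chi(\mu)\ge0$. It follows that

$$|r-\mu|\le\sqrt\varepsilon\qquad(r\in\mathcal B_\varepsilon).\tag{19}$$

*The effective witness moves slowly.* Apply fact 2 to $\Delta$, to $n_0$, and to all real coordinates of $K$ and $K'$. Up to finitely many points, $\mathcal B_\varepsilon$ is a union of at most $N_0$ intervals on which all these functions are $C^1$ and monotone. The number $N_0$ is independent of $\varepsilon$ and $\Gamma$.

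Let $J$ be one such interval, and let a dot denote $\partial/\partial r$. Then

$$\dot\mu=-\frac{\dot n_1+r\dot n_0}{n_0}+(r-\mu)\frac{\dot n_0}{n_0}.$$

Lemma 2, together with (18) and (19), gives

$$|\dot\mu|\le\frac{C}{\sqrt\Gamma}\big(\|\dot K\|+\|\dot K'\|\big)+\sqrt\varepsilon\,\frac{|\dot n_0|}{n_0}.$$

The coordinates of the isometries are bounded and monotone on $J$, so $\int_J(\|\dot K\|+\|\dot K'\|)\,dr\le C$. Likewise, $n_0$ is monotone with values in $[\varepsilon,C]$, so $\int_J|\dot n_0|/n_0\,dr\le\log(C/\varepsilon)$. Integrating over $J$ and using (19) again, we find

$$|J|\le\frac C{\sqrt\Gamma}+\sqrt\varepsilon\,\Big(2+\log\frac C\varepsilon\Big).$$

Therefore

$$\limsup_{\varepsilon\to0}|\mathcal B_\varepsilon|\le\frac{CN_0}{\sqrt\Gamma}.\tag{20}$$

*Conclusion.* By fact 3, $\Delta(r,\varepsilon)/\varepsilon^2$ has a limit in $[0,\infty]$ for each $r$. The set of $r$ for which this limit is infinite is semialgebraic. If that set were infinite, it would contain a compact interval $I$ of positive length. Fatou's lemma would then give $\liminf_{\varepsilon\to0}|\mathcal B_\varepsilon|\ge|I|$ for every $\Gamma$, contradicting (20). This proves (7).

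Finally, suppose that every $-G_{ab}$ is block positive. By Observation 1(b), the LOCC pay-off is at most

$$\sum_{a,b}\wp^\circ(\rho;-G_{ab})\le16\,n_An_B\sum_{a,b}\Delta(\rho;-G_{ab}).$$

Apply (7) to each of these finitely many witnessing games. ∎

*Proof of Corollary 1.* For $\alpha\ge2$, use Theorem 1 and $E\le1$.

For $\alpha<2$, embed $\rho_{r,\varepsilon}$ in the given dimensions. The pay-offs do not change, because the players' effects can be compressed to the embedded subspaces. Extending $F_r$ by zero shows that $E\ge\varepsilon/48$ still holds. Now choose $r$ outside the exceptional sets of all games in the list, and let $\varepsilon\to0$.

For the last assertion, it suffices to show that $\wp^\bullet$ is at least linear in $E$. Let $\rho$ be entangled, and take $W\in\mathcal W$ with $\operatorname{Tr}W\rho^{\mathsf T}=-E(\rho)$. Then $0<\operatorname{Tr}W\le d_Ad_B$. The operator $DW/\operatorname{Tr}W$ is a convex combination of extremal block-positive operators of trace $D$. One of them has expectation at most $-DE(\rho)/(d_Ad_B)$ in $\rho^{\mathsf T}$. Observation 1(a), with $A$ and $B$ the identity maps, gives

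$$\wp^\bullet(\rho)\ge\frac{D\,E(\rho)}{(d_Ad_B)^2}.\qquad∎$$

*Proof of Corollary 2.* Suppose that $F_r$ is a finite sum of compressions of $\Omega$. The state $\rho_{r,\varepsilon}$ equals its transpose, and $\operatorname{Tr}F_r\rho_{r,\varepsilon}\le-\varepsilon/16$. So for each $\varepsilon$, one of the finitely many compressions has expectation at most a fixed negative multiple of $\varepsilon$. Observation 1(a) gives $\Delta(\rho_{r,\varepsilon};\Omega)\ge c_r\varepsilon$ with $c_r>0$. Thus $r$ lies in the finite exceptional set of Theorem 2. ∎

### G. Proof of Theorem 3

The operators of norm at most one that are block positive across $\mathbf P$ form a compact semialgebraic set, so Lemma 1 applies to them. Let two of the groups play the roles of Alice and Bob. Give every other group a question space of the same dimension as its share, and let $z$ denote a product vector on these remaining spaces.

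In Eq. (9) and in $\Pi$, append the factor $\otimes\,z$ to every bipartite vector, and multiply the term $\|\xi\|^2\|\eta\|^2$ by $\|z\|^2$. By homogeneity we may take $\|z\|=1$. The vectors $p=\xi\otimes y_0\otimes z$ and $q=x_0\otimes\eta\otimes z$ are products across $\mathbf P$, so the proof of block positivity in Section C is unchanged.

The same maps $A$ and $B$, with identity maps for the other groups, give the compressions (4). The proof of Observation 1 extends to any number of groups, and (3) follows as before. ∎
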